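\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}{\mathfrak{a}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[The measurability problem for a Dynamic Programming Principle]{The Measurability Problem for the Dynamic Programming Principle of the Infinity Fractional Laplacian}
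\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Teso, Rossi and Ruiz-Cases introduced viscosity solutions of dynamic programming principles (DPPs) in order to avoid a measurability problem, which they left open for the infinity fractional Laplacian. We settle that problem. With continuous data, the DPP has a unique classical solution in every bounded convex or real-analytic domain. In contrast, we construct a bounded $C^\infty$ domain and a $C^\infty$ exterior datum for which there is no Borel solution, viscosity solutions with Borel test functions are not unique, and the associated tug-of-war game has no value. Our main result is that classical solvability for all smooth domains and data, in all dimensions, is \emph{equivalent} to the Lebesgue measurability of all projective sets. In each fixed dimension $N\ge11$, solvability is therefore unprovable in ZFC. It is also irrefutable, provided that an inaccessible cardinal is consistent.
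\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $s\in(1/2,1)$ and $\eps>0$, and let $\mu$ be the probability measure on $(\eps,\infty)$ with density $m(t)=2s\,\eps^{2s}t^{-1-2s}$. For $x\in\RR^N$ and a unit vector $y$, set
\[
I(x,y,\varphi)=\int_\eps^\infty\varphi(x+ty)\,d\mu(t),\qquad
\av(x,\varphi)=\frac12\sup_{|y|=1}I(x,y,\varphi)+\frac12\inf_{|y|=1}I(x,y,\varphi).
\]
It was shown in~\cite{dTEL} that $\eps^{-2s}(\av(x,\varphi)-\varphi(x))$ approximates a multiple of the infinity fractional Laplacian $\Delta^s_\infty\varphi(x)$ of Bjorland, Caffarelli and Figalli~\cite{BCF}. The corresponding dynamic programming principle in a bounded open set $\Omega$ is
\begin{equation}\label{DPP}
\begin{cases}
u(x)=\av(x,u)+f(x),& x\in\Omega,\\
u(x)=g(x),& x\in\RR^N\setminus\Omega .
\end{cases}
\end{equation}
Up to a positive factor in front of $f$, this is the problem of~\cite[Section 8.6]{dTRR}. Two properties are usually expected of such an equation.

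\begin{enumerate}[label=(\Roman*)]
\item \emph{Well-posedness.} Problem~\eqref{DPP} has exactly one solution.
\item \emph{Game interpretation.} The associated tug-of-war game has a value, which solves~\eqref{DPP}.
\end{enumerate}

At first sight (I) is easy, since the right-hand side of~\eqref{DPP} is a contraction in the supremum norm. The difficulty is to find a space on which it acts: a solution has to be measurable along every ray, while it is built from suprema over uncountably many rays. This is the main example behind the work of del Teso, Rossi and Ruiz-Cases~\cite{dTRR}. They define viscosity solutions of DPPs, in which the operator acts only on measurable test functions, and they prove that such solutions exist. They leave open whether~\eqref{DPP} has a classical solution, and they do not address uniqueness for it.

We have \textbf{three objectives}.

\medskip\noindent\textbf{Objective 1.} We identify a class of problems that is free of the difficulty. If the data are continuous and lines cross $\partial\Omega$ in null sets, then (I) and (II) hold.

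\medskip\noindent\textbf{Objective 2.} We show that smoothness is not enough. There is a problem with $f=0$, a $C^\infty$ domain and a $C^\infty$ datum $g$ for which (I) fails in the Borel setting, both for classical and for viscosity solutions, and (II) fails as well. No special axiom is used here.

\medskip\noindent\textbf{Objective 3.} We determine what happens when \emph{every} function for which~\eqref{DPP} makes sense is admitted as a solution. Solvability turns out to be equivalent to the Lebesgue measurability of all projective sets, which the usual axioms of set theory (ZFC) cannot prove. Hence the classical existence theorem that is missing in~\cite{dTRR} cannot be supplied by any argument within ZFC.

\medskip
The mechanism is geometric. A solution of~\eqref{DPP} jumps across $\partial\Omega$, so a ray that runs along the boundary can be strictly better than all the rays close to it. A $C^\infty$ boundary can touch a hyperplane along any prescribed closed set. We use this to confine optimal play to a tree of affine subspaces indexed by a Cantor set. On that tree, the supremum and the infimum in $\av$ act as the quantifiers $\exists$ and $\forall$.

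\subsection{Comments on related literature}
Tug-of-war games entered the theory of elliptic equations in~\cite{PSSW}. Luiro, Parviainen and Saksman~\cite{LPS} solved the DPP of tug-of-war with noise using open balls, and observed that a supremum over closed balls can destroy Borel measurability. When the noise is carried by lower-dimensional sets, Hartikainen~\cite{Har} and Arroyo, Heino and Parviainen~\cite{AHP} modify the equation near the boundary so that solutions are continuous. Liu and Schikorra~\cite{LS} prove existence under a closure assumption on the function space. The operator $\av$ preserves $C_b(\RR^N)$, see~\cite{dTEJV}, and our result for Objective~1 is a simple variant of that fact. Non-uniqueness for a weak formulation of the \emph{limit} equation was found in~\cite{BCF}. That phenomenon is unrelated to ours, which concerns the DPP at a fixed step.

For abstract control problems and games with Borel data, it is classical that values need not be Borel and that good Borel strategies need not exist~\cite{Bla,BS}. It is also known that the measurability of a value can depend on additional axioms~\cite{PS}. In those works the action sets and payoffs can be chosen freely. Here the operator is given, and only a smooth domain and a smooth exterior datum can be chosen. The descriptive set theory that we use is standard~\cite{Kec}; the new ingredient is its realization by~\eqref{DPP}.

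\subsection{Structure of the paper}
Section~\ref{se:main} contains the definitions and the statements. The positive results are proved in Section~\ref{se:pos}. In Section~\ref{se:trees} we encode projective sets by trees of affine subspaces. We realize these trees with Borel data in Section~\ref{se:borel}, and with smooth data in Section~\ref{se:smooth}. Section~\ref{se:proofs} completes the proofs, and Section~\ref{se:ext} discusses their scope.

\section{Definitions and main results}\label{se:main}

Throughout, $\Omega\subset\RR^N$ is bounded and open, and $f,g$ are bounded. A \emph{ray from $x$} is a set $\{x+ty:t>\eps\}$ with $|y|=1$. We consider three spaces of bounded functions on $\RR^N$,
\[
\X_B\subset\X_U\subset\X_R .
\]
They consist, respectively, of the Borel functions, the universally measurable functions, and the functions that are Lebesgue measurable along every ray from every point of $\Omega$. The last one is the largest space on which~\eqref{DPP} is meaningful.

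\begin{Definition}\label{def:sol}
A \emph{classical solution} is a function $u\in\X_R$ that satisfies~\eqref{DPP} at every point. Let $\X$ be one of the three spaces above. Following~\cite{dTRR}, a bounded function $u$ is an \emph{$\X$-viscosity solution} if $u=g$ outside $\Omega$ and
\[
\av(x,\varphi^-)+f(x)\le u(x)\le\av(x,\varphi^+)+f(x)
\]
whenever $x\in\Omega$, $\varphi^\pm\in\X$ and $\varphi^-\le u\le\varphi^+$.
\end{Definition}

Classical solutions are viscosity solutions for each $\X$, and every viscosity solution is an $\X_B$-viscosity solution. We call~\eqref{DPP} a \emph{smooth problem} if $\Omega$ is connected with $C^\infty$ boundary, $f=0$, and $g\in C_b^\infty(\RR^N)$.

When $f=0$, the \emph{game} associated with~\eqref{DPP} is as follows. At each turn both players choose a unit vector and a fair coin is tossed. The token then moves in the winner's direction, by an independent distance with law $\mu$. When it first lands at a point $x_\tau\notin\Omega$, Player II pays $g(x_\tau)$ to Player I. A strategy is a Borel function of the past positions. The game started at $x$ \emph{has a value} if the two numbers
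\[
V_{\rm I}(x)=\sup_{S_{\rm I}}\inf_{S_{\rm II}}\mathbb E^x[g(x_\tau)],\qquad
V_{\rm II}(x)=\inf_{S_{\rm II}}\sup_{S_{\rm I}}\mathbb E^x[g(x_\tau)]
\]
coincide.

\subsection{Well-posedness in convex and analytic domains}

\begin{Theorem}\label{thm:pos}
Let $f,g$ be continuous. Assume that every line that meets $\Omega$ meets $\partial\Omega$ in a set of length zero, as happens if $\Omega$ is convex or $\partial\Omega$ is real-analytic. Then~\eqref{DPP} has a classical solution that is continuous in $\Omega$. It is the only $\X_B$-viscosity solution and, if $f=0$, it is the value of the game.
\end{Theorem}

\subsection{A smooth counterexample}

\begin{Theorem}\label{thm:zfc}
For every $N\ge9$, $s\in(1/2,1)$ and $\eps>0$ there is a smooth problem in $\RR^N$, with $0\in\Omega$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item it has no classical solution in $\X_B$;
\item it has two different $\X_B$-viscosity solutions;
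\item $V_{\rm I}(0)<V_{\rm II}(0)$, so that the game has no value.
\end{enumerate}
\end{Theorem}

\subsection{Solvability and projective sets}
A subset of a Polish space is $\Sig1$, or analytic, if it is a projection of a Borel set. It is $\Sig{n+1}$ if it is a projection of the complement of a $\Sig n$ set, and it is \emph{projective} if it is $\Sig n$ for some $n$. Our main result is the following theorem of ZFC.

\begin{Theorem}\label{thm:main}
Fix $s\in(1/2,1)$. The following are equivalent, where $N$ and $\eps$ are arbitrary in each statement.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every projective subset of $\RR$ is Lebesgue measurable.
\item For all $\Omega$ and all Borel $f,g$, problem~\eqref{DPP} has a classical solution in $\X_U$.
\item Every smooth problem has a classical solution.
\item Every smooth problem has exactly one $\X_U$-viscosity solution.
\item If $\Omega$ is the unit ball and $f,g$ are Borel, problem~\eqref{DPP} has a classical solution.
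\end{enumerate}
\end{Theorem}

The implications that lead to (a) come from a statement in a fixed dimension.

\begin{Theorem}\label{thm:level}
Suppose that some $\Sig n$ subset of $\RR$ is not Lebesgue measurable. Let $N\ge2n+7$ and $s\in(1/2,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eps>0$ there is a smooth problem in $\RR^N$ that has no classical solution, and has two different $\X$-viscosity solutions for each $\X\in\{\X_B,\X_U,\X_R\}$.
\item For every nonempty $\Omega\subset\RR^N$ there are Borel functions $f,g$, taking finitely many values, such that~\eqref{DPP} has no classical solution for any sufficiently small $\eps$.
\end{enumerate}
\end{Theorem}

We recall three theorems of set theory. In G\"odel's constructible universe $L$ there is a nonmeasurable $\Sig2$ set of reals~\cite[Chapter 25]{Jech}. If ZFC together with an inaccessible cardinal is consistent, then so is ZFC together with Theorem~\ref{thm:main}(a)~\cite{Sol}. If all $\Sig3$ sets of reals are measurable, then $\omega_1$ is inaccessible in $L$~\cite{She}. Combining them with Theorems~\ref{thm:main} and~\ref{thm:level} gives the following.

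\begin{Corollary}
Fix a rational $s\in(1/2,1)$ and a dimension $N\ge11$. Let $(E_N)$ be the statement that every smooth problem in $\RR^N$ has a classical solution.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If ZFC is consistent, it does not prove $(E_N)$.
\item If ZFC together with an inaccessible cardinal is consistent, ZFC does not refute $(E_N)$.
\item If $N\ge13$, the theory $\mathrm{ZFC}+(E_N)$ is equiconsistent with ZFC together with an inaccessible cardinal.
\end{enumerate}
The same holds for the uniqueness of $\X_U$-viscosity solutions of smooth problems in $\RR^N$.
\end{Corollary}

\section{Comparison and existence}\label{se:pos}

Let $\mathcal Y$ be the set of bounded functions that equal $g$ outside $\Omega$. Fix $\X\in\{\X_B,\X_U,\X_R\}$. We define $\T^\pm\colon\mathcal Y\to\mathcal Y$ by setting, for $x\in\Omega$,
\[
\T^+u(x)=\inf_{\varphi\in\X,\ \varphi\ge u}\av(x,\varphi)+f(x),\qquad
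\T^-u(x)=\sup_{\varphi\in\X,\ \varphi\le u}\av(x,\varphi)+f(x).
\]
We also define $\T^*$ and $\T_*$ by the right-hand side of~\eqref{DPP}, with upper and lower integrals, respectively, along the rays. Then $\T^-\le\T_*\le\T^*\le\T^+$, and the four operators agree on $\X\cap\mathcal Y$. The $\X$-viscosity solutions are the functions $u\in\mathcal Y$ with $\T^-u\le u\le\T^+u$.

\begin{Lemma}\label{lem:comp}
The four operators have unique fixed points $u^-,u_*,u^*,u^+$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\T$ is one of the operators and $v\le\T v$ \textup(resp.\ $v\ge\T v$\textup), then $v$ lies below \textup(resp.\ above\textup) the fixed point of $\T$.
\item The four fixed points are $\X$-viscosity solutions, and every $\X$-viscosity solution lies between $u^-$ and $u^+$.
\item If $\varphi\in\X$ satisfies $\varphi\ge g$ outside $\Omega$ and $\varphi\ge\av(\cdot,\varphi)+f$ in $\Omega$, then $\varphi\ge u^+$. With the inequalities reversed, $\varphi\le u^-$. In particular, a classical solution in $\X$ is the only $\X$-viscosity solution.
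\end{enumerate}
\end{Lemma}

\begin{proof}
For $x\in\Omega$ we have $I(x,y,\one_\Omega)\le\kappa:=\mu(\{t\le\operatorname{diam}\Omega\})<1$. Each operator is monotone and satisfies $\T(u+\lambda\one_\Omega)\le\T u+\kappa\lambda$ for $\lambda\ge0$. It is thus a contraction on $\mathcal Y$, and (a) follows by iteration. Part (b) follows from (a) and the ordering of the operators. For (c), replace $\varphi$ by $g$ outside $\Omega$. The resulting function $\tilde\varphi\le\varphi$ satisfies $\tilde\varphi\ge\T^+\tilde\varphi$, so (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\varphi\in\mathcal Y$ be continuous in $\Omega$. Then $\varphi$ is Borel, and continuous off $\partial\Omega$. By dominated convergence, $I(\cdot,\cdot,\varphi)$ is continuous on $\Omega\times\mathbb S^{N-1}$, so $\av(\cdot,\varphi)$ is continuous in $\Omega$. The contraction therefore has a fixed point $u$ in this class, and Lemma~\ref{lem:comp}(c) gives uniqueness.

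Let $f=0$. A Borel choice of maximizers of $I(x,\cdot,u)$ is a strategy for Player I that makes $u(x_j)$ a bounded submartingale against any opponent. A Borel choice of minimizers does the opposite for Player II. Since $\mathbb P(\tau>j)\le\kappa^j$, we get $V_{\rm I}=V_{\rm II}=u$.

Finally, a line through a convex open set meets its boundary at most twice. A line meets a compact real-analytic hypersurface in a finite set, since otherwise it would be contained in it.
\end{proof}

\begin{Proposition}\label{prop:PM}
In Theorem~\ref{thm:main}, \textup{(a)} implies \textup{(b)}.
\end{Proposition}

\begin{proof}
Projective sets are preserved by Borel isomorphisms. By the isomorphism theorem for measures~\cite[17.41]{Kec}, statement (a) implies that all projective subsets of Polish spaces are universally measurable. Call a bounded function $\varphi$ projective if $\{(x,q):q<\varphi(x)\}$ is a projective set. Such functions then belong to $\X_U$.

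We claim that $\av(\cdot,\varphi)$ is projective whenever $\varphi$ is. We may assume $\varphi>0$. By inner regularity, $q<I(x,y,\varphi)$ holds if and only if there are finitely many disjoint compact sets $K_j\subset(\eps,\infty)$ and rationals $q_j\ge0$ such that
\[
q<\sum_jq_j\,\mu(K_j)\qquad\text{and}\qquad q_j<\varphi(x+ty)\quad\text{for all $j$ and all }t\in K_j .
\]
The compact sets form a Polish space, on which $\mu$ is a Borel function. Hence $I(\cdot,\cdot,\varphi)$ is projective. Taking a supremum, an infimum or a sum adds finitely many quantifiers over Polish spaces, which proves the claim.

Take $\X=\X_U$ and iterate $\T^+$, starting from a Borel function in $\mathcal Y$. All iterates are projective, so their uniform limit $u^+$ belongs to $\X_U$. It is therefore a classical solution.
\end{proof}

\section{Projective sets and trees of affine subspaces}\label{se:trees}

Let $C\subset[0,1]$ be the middle-thirds Cantor set, and let $J\subset(0,\infty)$ be a compact interval. We write $\sigma_k=(-1)^k$. The symbol $\ext_k$ means $\sup$ if $k$ is even and $\inf$ if $k$ is odd.

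\begin{Definition}
A \emph{tree of height $K$} consists of:
\begin{itemize}
\item compact sets $F_k\subset C^k$, $1\le k\le K$, where $F_1=C$, $F_2=C^2$, and $F_k$ is the projection of $F_{k+1}$ onto the first $k$ coordinates;
\item a continuous surjection $a\colon C\to J$;
\item a continuous function $i\colon F_K\to\{0,1\}$.
\end{itemize}
For $2\le k<K$ and $c\in F_k$ we define, by backward recursion,
\[
i(c)=\ext_{k+1}\{i(c,b):(c,b)\in F_{k+1}\}.
\]
The tree \emph{encodes} the set
\[
A=\{(c_1,t)\in C\times J:\ i(c_1,b)=1\text{ for some $b$ with }a(b)=t\}.
\]
\end{Definition}

\begin{Lemma}\label{lem:tree}
Every $\Sig n$ set $A\subset C\times J$ is encoded by a tree of height $K=n+3$.
\end{Lemma}

\begin{proof}
The analytic subsets of a Polish space $X$ are the projections of the $G_\delta$ subsets of $X\times C$~\cite[14.3]{Kec}. By induction, a $\Sig n$ set is defined by $n$ alternating quantifiers over $C$, starting with $\exists$, in front of a condition that is $G_\delta$ if $n$ is odd and $F_\sigma$ if $n$ is even.

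Let $h\colon C\to J$ be a continuous surjection, let $(\pi,\pi')\colon C\to C^2$ be a homeomorphism, and put $a=h\circ\pi$. Apply the normal form to $\{(c_1,b):(c_1,h(b))\in A\}$, and use $\pi'(c_2)$ as the first quantified variable. We obtain
\[
(c_1,t)\in A\iff\exists c_2\in a^{-1}(t)\ \ \forall c_3\ \exists c_4\cdots\ \ (c_1,\dots,c_{n+1})\in G .
\]
Here $G=C^{n+1}\setminus\bigcup_jD_j$ if $n$ is odd, and $G=\bigcup_jD_j$ if $n$ is even, with compact sets $D_j$. Choose distinct points $d_j\in C\setminus\{0\}$ that tend to $0$. Set $F_k=C^k$ for $k\le n+1$, and
\begin{align*}
F_{n+2}&=(C^{n+1}\times\{0\})\cup\bigcup_j(D_j\times\{d_j\}),\\
F_{n+3}&=(F_{n+2}\times\{0\})\cup(C^{n+1}\times\{(0,1)\}).
\end{align*}
These sets are compact. On $F_{n+3}$ let $i(c)=c_{n+3}$ if $n$ is odd, and $i(c)=1-c_{n+3}$ if $n$ is even. Two steps of the recursion give $i=\one_G$ on $C^{n+1}$, and the remaining steps reproduce the quantifiers.
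\end{proof}

We now place a tree of height $K$ in $\RR^N$, where $N\ge2K+1$. Choose orthonormal vectors $e_1,e_1',\dots,e_K,e_K',e$, and denote the corresponding coordinates by $x_1,x_1',\dots,x_K,x_K',z$. Given $\vartheta\in(0,1]$, put $v_j(b)=e_j+\vartheta b\,e_j'$. For $c\in F_k$ define the \emph{flats}
\[
\Pi_1(c)=\RR\,v_1(c),\qquad
\Pi_k(c)=a(c_2)v_1(c_1)+\spn\{v_2(c_2),\dots,v_k(c_k)\}\quad(k\ge2).
\]
All of them lie in the hyperplane $\{z=0\}$. Let
\[
Y_k=\bigcup_{c\in F_k}\Pi_k(c),\qquad Z_k=\{x\in Y_k:x_1x_2\cdots x_k\ne0\}.
\]
The set $Y_k$ is closed because $F_k$ is compact, and the sets $Z_k$ are pairwise disjoint.

A point $x\in Z_k$ lies in exactly one flat $\Pi_k(c)$, namely the one with $c_j=x_j'/(\vartheta x_j)$. We call $c$ the \emph{label} of $x$. We put $i(x)=i(c)$ if $k\ge2$, and $i(x)=\one_A(c,x_1)$ if $k=1$ and $x_1\in J$. A \emph{child} of $x$ is an element $c'\in F_{k+1}$ such that $x\in\Pi_{k+1}(c')$. For $k\ge2$ the children are the extensions of $c$. For $k=1$ they are the pairs $(c,b)$ with $a(b)=x_1$. In both cases
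\begin{equation}\label{eq:rec}
i(x)=\ext_{k+1}\{i(c'):c'\text{ is a child of }x\}.
\end{equation}

\begin{Lemma}\label{lem:lines}
If a line meets $Z_k$ in a set of positive length, then it lies in one of the flats $\Pi_k(c)$, and all but finitely many of its points belong to $Z_k$.
\end{Lemma}

\begin{proof}
For $j\le k$, the coordinate $x_j$ does not vanish identically on the line. So $x_j'/x_j$ is either constant or a M\"obius function of the parameter. In the second case it takes values in the null set $\vartheta C$ only on a null set, which is excluded. Thus all points of $Z_k$ on the line have the same label $c$, and the line has two points in $\Pi_k(c)$.
\end{proof}

\section{Borel data in an arbitrary domain}\label{se:borel}

\begin{proof}[Proof of Theorem~\ref{thm:level}\textup{(b)}]
After a translation we may assume $B_{2r}(0)\subset\Omega$. Let $J=[r/2,r]$ and $\vartheta=1$, and take a nonmeasurable $\Sig n$ set $E\subset J$. Encode $A=C\times E$ by a tree of height $K=n+3$, and let $\eps\le r/(2K)$.

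\emph{Step 1: the data.} Put $Z_{K+1}=\{z\ne0\}$, and define
\[
u_0=\sum_{k=1}^{K+1}\sigma_k\,(K+2-k)\,\one_{Z_k}.
\]
We say that a ray has \emph{type $k$} if almost all of its points are in $Z_k$. By Lemma~\ref{lem:lines}, a ray either has a type or meets every $Z_k$ in a null set. The average of $u_0$ over it is $\sigma_k(K+2-k)$ in the first case and $0$ in the second.

All rays from a point of $Z_{K+1}$ have type $K+1$. From a point $x\in\{z=0\}$ there is always a ray of type $K+1$, and a ray without type, in the direction $e_1'$. For $k\le K$ there is a ray of type $k$ from $x$ if and only if $x\in Y_k$. Hence $\av(\cdot,u_0)$ is Borel, takes finitely many values, and does not depend on $\eps$. We set
\[
f=u_0-\av(\cdot,u_0),\qquad g=u_0+\tfrac12\one_{\{x\in Z_K:\ i(x)=1\}}.
\]

\emph{Step 2: reduction to the tree.} Suppose that $u$ is a classical solution, and let $w=u-u_0$. Lemma~\ref{lem:comp}(c), applied to $u_0$ and to $u_0+\frac12\one_{\{z=0\}}$, gives
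\[
0\le w\le\tfrac12\one_{\{z=0\}}.
\]
Let $x\in Z_k\cap\Omega$ with $k\le K$, and with $x_1\in J$ if $k=1$. There are rays from $x$ of types $k$ and $k+1$, and none of lower type. The averages of $u_0$ are integers, and $0\le w\le\frac12$. Therefore $\ext_kI(x,\cdot,u)$ is determined by the rays of type $k$, and $\ext_{k+1}I(x,\cdot,u)$ by the rays of type $k+1$. This gives
\begin{equation}\label{eq:w}
w(x)=\tfrac12\ext_k\{I(x,y,w):\text{type }k\}+\tfrac12\ext_{k+1}\{I(x,y,w):\text{type }k+1\}.
\end{equation}
Call these two terms $P(x)$ and $Q(x)$. Both are nonnegative. The rays in $P$ lie in the flat of $x$. For $k<K$, the rays in $Q$ lie in the flats of the children of $x$, and each of those flats contains such a ray.

\emph{Step 3: backward induction.} Let $r_k=r+2(k-1)\eps$, so that $r_k<2r$ for $k\le K$. We claim that for $2\le k\le K$ there is $\gamma_k>0$ such that, for $x\in Z_k$,
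\[
w(x)=0\quad\text{if }i(x)=0,\qquad w(x)\ge\gamma_k\quad\text{if }i(x)=1\text{ and }|x|\le r_k .
\]
For $k=K$ we have $Q=0$. On the points of $Z_K$ with a given label of value $0$, the function $w$ vanishes outside $\Omega$, and~\eqref{eq:w} gives $\sup w\le\frac12\sup w$. So $w=0$ there. On a label of value $1$ we have $w=\frac12$ outside $\Omega$, and hence $w\ge(1-\kappa)/4$.

Now suppose that the claim holds for $k+1$, where $k\ge1$. By~\eqref{eq:rec},
\begin{equation}\label{eq:Q}
Q(x)=0\quad\text{if }i(x)=0,\qquad Q(x)\ge\tfrac12\gamma_{k+1}\,\mu((\eps,2\eps))\quad\text{if }i(x)=1\text{ and }|x|\le r_k .
\end{equation}
If $k\ge2$, the claim for $k$ follows as before, because $w=0$ on $Z_k\setminus\Omega$.

\emph{Step 4: conclusion.} We use~\eqref{eq:Q} for $k=1$ at the points $te_1$, $t\in J$. It gives
\[
E=\{t\in J:w(te_1)>P(te_1)\}.
\]
The function $t\mapsto w(te_1)$ is measurable on $J$, since $Je_1$ is part of a ray from the origin. The function $t\mapsto 2P(te_1)$ is the minimum of the two convolutions $\int w((t\pm\tau)e_1)\,d\mu(\tau)$, so it is continuous. Hence $E$ is measurable, a contradiction.
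\end{proof}

\section{Smooth domains and smooth data}\label{se:smooth}

By a dilation we may assume $\eps=1$. Fix $K\ge4$ with $N\ge2K+1$, and let $m_0=m(2)$. We use three small parameters,
\[
\ell,\qquad\omega=\ell^2,\qquad\vartheta\le\ell^3 .
\]
The constants in $O(\cdot)$ depend only on $N$ and $s$. We first fix $\ell$, small in terms of $N$ and $s$. Next we take a tree of height $K$ that encodes a set $A\subset C\times J$, where
\[
J=[2-\omega/2,\,2+\omega/2].
\]
The parameter $\vartheta$ is chosen last. We write $o(1)$ for a quantity that tends to $0$ with $\vartheta$, uniformly in all the points, labels and functions involved.

\subsection{The construction}
For $0\le k\le K$ let $p_k=2(e_1+\dots+e_k)$, so that $p_0=0$. Define the \emph{cells} and the \emph{targets} by
\[
Q_k=B_{10\ell}(p_k),\qquad T_1=B_{\omega/2}(p_1),\qquad T_k=B_{4\omega}(p_k)\quad(k\ne1).
\]
Near $p_k$, $k\ge1$, we use coordinates $(\tau,\zeta)$ given by
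\[
x=p_k+\ell\tau e_k+\omega\zeta,\qquad\zeta=\zeta'+he,\qquad\zeta'\perp e_k,e .
\]
In particular $z=\omega h$. For $j=1,2$, the \emph{$j$-th box} of $Q_k$ is $\{|\tau-2j|\le\frac12,\ |\zeta|\le2\}$.

\emph{The exterior datum.} Fix $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta\ge0$ and $\int\beta=1$. Fix also a smooth function $0\le\chi\le1$, equal to $1$ for $|\zeta|\le1$ and supported in $\{|\zeta|<2\}$. For $1\le k\le K$ set
\[
G_k(x)=\sigma_k\,\ell^{-1}\chi(\zeta)\big(\beta(\tau-2)+\beta(\tau-4)\big).
\]
Let $\eta$ be the positive multiple of $\arctan$ for which $\int\eta\,d\mu=m_0$. Let $0\le\Theta\le1$ be a smooth function, independent of $\vartheta$, with $\{\Theta>0\}=T_K$. The function $i$ is continuous on the compact set $Z_K\cap\overline{T_K}$, so it agrees there with a smooth function $0\le\theta\le1$. We define
\[
g(x)=\eta(z)+\sum_{k=1}^KG_k(x)+\theta(x)\Theta(x).
\]
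This function belongs to $C_b^\infty(\RR^N)$, and $g=i\,\Theta$ on $Z_K\cap T_K$.

\emph{The domain.} By rounding the edges of a cylinder, choose an open set $H$ in the variables $(\tau,\zeta',h)$, with closure diffeomorphic to a closed ball, such that
\[
\{|\tau|\le\tfrac12,\ |\zeta'|\le2,\ -3\le h<0\}\subset H\subset\{|\tau|<\tfrac34,\ |\zeta'|<3,\ -4<h<0\}.
\]
Since $Y_k$ is closed, there is a smooth function $\psi_k\colon\{z=0\}\to[0,1]$ whose zero set is exactly $Y_k$. For $1\le k\le K$ and $j=1,2$, define the \emph{masks}
\[
M_{k,j}=\big\{x:\ \big(\tau-2j,\ \zeta',\ (-1)^jh-\psi_k(x-ze)\big)\in H\big\}\subset Q_k .
\]
Each mask is the image of $H$ under a diffeomorphism of $\RR^N$, and has two properties.
\begin{enumerate}[label=(M\arabic*)]
\item $M_{k,j}\cap Y_k=\emptyset$.
\item A point of the $j$-th box lies outside $M_{k,j}$ if and only if $(-1)^jh\ge\psi_k(x-ze)$.
\end{enumerate}

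Let $\Omega_0$ be the union of the masks and of $T_0,\dots,T_{K-1}$. These sets and $T_K$ have pairwise disjoint closures. Join the components of $\Omega_0$ by disjoint smooth arcs that have nonvanishing curvature and avoid $\overline{T_K}$. Every line meets these arcs in a finite set. By compactness, every line meets a sufficiently small neighbourhood of them in length at most $\vartheta$. Attaching thin tubes inside that neighbourhood, we obtain a bounded connected open set $\Omega\supset\Omega_0$ with $C^\infty$ boundary, such that
\begin{equation}\label{eq:tubes}
\Omega\cap T_K=\emptyset,\qquad\text{and every line meets $\Omega\setminus\Omega_0$ in length at most $\vartheta$.}
\end{equation}
Together with $f=0$, this defines a smooth problem.

\emph{An a priori bound.} There is $\Lambda_0\ge\max\{1,m_0\}$, depending only on $N$ and $s$, that bounds $I(x,y,|g|)$ and $I(x,y,|G_k|)$ for all rays. Moreover, $I(x,y,\one_\Omega)=O(\ell)$. Put $\Lambda=2\Lambda_0+1$ and
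\[
\mathcal K=\{\varphi:\ \varphi=g\text{ outside }\Omega,\ \ |\varphi|\le\Lambda\text{ in }\Omega\}.
\]
We apply Lemma~\ref{lem:comp}(c) to the two functions of $\mathcal K$ that equal $\pm\Lambda$ in $\Omega$. It shows that every $\X_B$-viscosity solution belongs to $\mathcal K$.

\subsection{The optimal rays}
Consider a ray from $x\in\overline{T_{k-1}}$ that meets $\operatorname{supp}G_k\cup\overline{T_k}$. Its direction is $y=e_k+O(\omega)$. Along its intersection with $Q_k$, the coordinate $\zeta$ therefore varies by $O(\ell)$, and the density of $\mu$ is $m_0+O(\ell)$. This has three consequences.
\begin{enumerate}[label=(R\arabic*)]
\item The contribution of each box to $\sigma_kI(x,y,G_k)$ lies between $0$ and $m_0+O(\ell)$.
\item If the ray passes within $\frac34\omega$ of $p_k$, then $\sigma_kI(x,y,G_k)=2m_0+O(\ell)$.
\item If $k\ge2$ and the ray meets $\operatorname{supp}G_k$, then it crosses $T_k$.
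\end{enumerate}
We will use the notation
\[
I_k(x,y,\varphi)=I(x,y,G_k+\varphi\one_{T_k}).
\]
We also agree that $Z_0=\{0\}$, and that every $c\in F_1$ is a child of the origin.

\begin{Lemma}\label{lem:rays}
Let $1\le k\le K$ and $x\in Z_{k-1}\cap T_{k-1}$. Let $\mathcal D(x)$ be the set of unit vectors parallel to $\Pi_k(c')$ for some child $c'$ of $x$. Then, for every $\varphi\in\mathcal K\cap\X_R$,
\[
\av(x,\varphi)=-\frac{\sigma_km_0}2+\frac12\ext_k\{I_k(x,y,\varphi):y\in\mathcal D(x)\}+o(1).
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:tubes}, replacing $\varphi$ by $g$ on $\Omega\setminus\Omega_0$ changes each average by $O(\vartheta/\ell)$. This error is both $O(\ell)$ and $o(1)$, so we ignore the tubes. No ray from $x$ meets $Q_{k-1}$, whose diameter is less than $1$. The points $p_j$ are affinely independent, so a ray from $x$ meets at most one other cell. Recall that $z=0$ at $x$.

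\emph{Rays that meet no cell.} Here $I(x,y,\varphi)=\int\eta(t\,y\cdot e)\,d\mu(t)\in[-m_0,m_0]$. The extreme values are attained at $y=\pm e$.

\emph{Rays that meet some cell $Q_j$.} Here $y\cdot e=O(\ell)$. Since $\mu$ has a finite first moment, $\eta$ contributes $O(\ell)$. So do $\theta\Theta$ and the values of $\varphi$ in $\Omega_0$. Hence
\begin{equation}\label{eq:cell}
I(x,y,\varphi)=I(x,y,G_j\one_{\RR^N\setminus\Omega_0})+O(\ell),
\end{equation}
with the convention $G_0=0$.

Suppose first that $j\ne k$. Then $y$ is within $O(\ell)$ of the direction of $p_j-p_{k-1}$, which for $j\ge1$ makes an angle of at least $\pi/4$ with $\pm e_j$. The ray meets $\operatorname{supp}G_j$ in length $O(\omega)$, and so $I(x,y,\varphi)=O(\ell)$.

Suppose now that $j=k$. By~\eqref{eq:cell}, $\sigma_kI(x,y,\varphi)\ge-O(\ell)$. There are three cases.
\begin{itemize}
\item If $y\cdot e\ne0$, then $h$ has a constant sign along the ray. By (M2), the part of the ray in one of the two boxes lies inside a mask. By (R1), $\sigma_kI(x,y,\varphi)\le m_0+O(\ell)$.
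\item Let $y\cdot e=0$ and $y\notin\mathcal D(x)$. By (M2), the points of the ray that lie in a box and outside the masks belong to $Y_k\cap Q_k\subset Z_k$. They form a null set by Lemma~\ref{lem:lines}, and so $I(x,y,\varphi)=O(\ell)$.
\item If $y\in\mathcal D(x)$, then $z=0$ along the ray, and the ray avoids the masks by (M1). Hence $I(x,y,\varphi)=I_k(x,y,\varphi)$.
\end{itemize}

For every child $c'$, the flat $\Pi_k(c')$ contains a point within $\frac34\omega$ of $p_k$. We can take $2v_1(c')$ if $k=1$, and $a(c_2')v_1(c_1')+2\sum_{j=2}^kv_j(c_j')$ if $k\ge2$. By (R2), the ray from $x$ through this point satisfies $\sigma_kI_k(x,y,\varphi)=2m_0+O(\ell)$.

It follows that $\ext_kI(x,\cdot,\varphi)$ is determined by the rays in $\mathcal D(x)$ that meet $Q_k$. The same is true of the extremum of $I_k$ over $\mathcal D(x)$, since $I_k=0$ on the other rays. The opposite extremum of $I(x,\cdot,\varphi)$ equals $-\sigma_km_0$, and is attained at $y=-\sigma_ke$.
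\end{proof}

\subsection{The solution on the tree}
For $i=0,1$ we define functions $U_k^i$ that do not depend on $\vartheta$. Start with $U_K^i=i\,\Theta$. For $2\le k\le K$, consider the compact convex set
\[
X_{k-1}=\overline{T_{k-1}}\cap\spn\{e_1,\dots,e_{k-1}\}\cap\{x_1\in J\}.
\]
For $x\in X_{k-1}$ put
\[
U_{k-1}^i(x)=-\frac{\sigma_km_0}2+\frac12\ext_k\big\{I_k(x,y,U_k^i):\ |y|=1,\ y\in\spn\{e_2,\dots,e_k\}\big\}.
\]
We extend $U_{k-1}^i$ to $\RR^N$ by composing it with the nearest-point projection onto $X_{k-1}$. A line meets $\partial T_k$ at most twice, so $I_k(\cdot,\cdot,U_k^i)$ is continuous if $U_k^i$ is. By induction, all the $U_k^i$ are continuous and bounded by $2\Lambda_0$. We claim that
\begin{equation}\label{eq:strict}
U_k^1>U_k^0\quad\text{on }T_K\text{ if }k=K,\qquad\text{and on $\RR^N$ if }k<K .
\end{equation}
This is clear for $k=K$. In the definition of $U^i_{k-1}(x)$, apply (R2) to the ray through $x_1e_1+2(e_2+\dots+e_k)$. It shows that every optimal ray meets $\operatorname{supp}G_k$, and hence crosses $T_k$ by (R3). Now compare the two extrema along a ray that is optimal for $U_k^0$ if $k$ is even, and for $U_k^1$ if $k$ is odd. This gives~\eqref{eq:strict} for $k-1$.

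\begin{Proposition}\label{prop:code}
Every $\X_B$-viscosity solution $u$ satisfies
\[
u(x)=U_k^{i(x)}(x)+o(1)\qquad\text{for }x\in Z_k\cap T_k,\quad1\le k\le K .
\]
\end{Proposition}

\begin{proof}
For $k=K$ the identity is exact, since $u=g$ on $T_K$. Suppose that it holds for some $k\ge2$, with an error of at most $\delta=o(1)$. We may assume $\delta\le1$. Let $x\in Z_{k-1}\cap T_{k-1}$ and write $i=i(x)$.

The orthogonal projection of $x$ onto $\spn\{e_1,\dots,e_{k-1}\}$ belongs to $X_{k-1}$, and is within $O(\vartheta)$ of $x$. For each child $c'$, the set of unit vectors parallel to $\Pi_k(c')$ is within Hausdorff distance $O(\vartheta)$ of the unit sphere of $\spn\{e_2,\dots,e_k\}$. By uniform continuity,
\begin{equation}\label{eq:transfer}
-\frac{\sigma_km_0}2+\frac12\ext_k\{I_k(x,y,U_k^i):y\parallel\Pi_k(c')\}=U_{k-1}^i(x)+o(1).
\end{equation}

Suppose that $k$ is even. Let $\Sigma$ be the Borel set formed by the points of $T_k$ that lie in the flat of some child of $x$. By~\eqref{eq:rec}, every child has value at most $i$. By~\eqref{eq:strict} and the induction hypothesis, $u\le U_k^i+\delta$ on $\Sigma$. Define $\varphi^+$ to be $U_k^i+\delta$ on $\Sigma\cap\Omega$, $\Lambda$ on the rest of $\Omega$, and $g$ outside $\Omega$. Then $\varphi^+\in\mathcal K\cap\X_B$, $\varphi^+\ge u$, and $\varphi^+\le U_k^i+\delta$ on $\Sigma$. Lemma~\ref{lem:rays} and~\eqref{eq:transfer} give
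\[
u(x)\le\av(x,\varphi^+)\le U_{k-1}^i(x)+o(1).
\]

For the lower bound, choose one child $c'$ with $i(c')=i$. Define $\varphi^-$ to be $U_k^i-\delta$ on $T_k\cap\Pi_k(c')\cap\Omega$, $-\Lambda$ on the rest of $\Omega$, and $g$ outside $\Omega$. Then $\varphi^-\in\mathcal K\cap\X_B$ and $\varphi^-\le u$. Restricting the supremum in Lemma~\ref{lem:rays} to the directions of $\Pi_k(c')$, we obtain
\[
u(x)\ge\av(x,\varphi^-)\ge U_{k-1}^i(x)+o(1).
\]
If $k$ is odd, the argument is the same, with all children used for the lower bound and a single child for the upper bound.
\end{proof}

\subsection{The value at the origin}
Write $U^i(t)=U_1^i(te_1)$ for $t\in J$, and $b_0=\frac12m_0+\frac12I(0,e_1,G_1)$. For a measurable set $E\subset J$ put
\[
\mathcal V(E)=b_0+\frac12\int_EU^1(t)\,m(t)\,dt+\frac12\int_{J\setminus E}U^0(t)\,m(t)\,dt .
\]
This number does not depend on $\vartheta$. By~\eqref{eq:strict}, $\mathcal V(E)<\mathcal V(E')$ whenever $E\subset E'$ and $|E'\setminus E|>0$. Let $A_c=\{t:(c,t)\in A\}$. We denote by $E^*$ and $E_*$ a measurable hull and a measurable kernel of a set $E\subset J$.

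\begin{Lemma}\label{lem:origin}
Let $u$ be an $\X_B$-viscosity solution, and let $\varphi\in\X_R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\varphi\ge u$, then $\av(0,\varphi)\ge\inf_c\mathcal V((A_c)^*)+o(1)$.
\item If $\varphi\le u$, then $\av(0,\varphi)\le\inf_c\mathcal V((A_c)_*)+o(1)$.
\item Suppose that every analytic set containing $(C\times J)\setminus A$ contains a full section $\{c\}\times J$. If $\varphi\le u$ and all the sets $\{\varphi<q\}$ are analytic, then $\av(0,\varphi)\le\mathcal V(\emptyset)+o(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Replace $\varphi$ by $g$ outside $\Omega$, and truncate it at $\pm\Lambda$ in $\Omega$. This moves $\varphi$ towards $u$ and preserves the hypotheses, so we may assume $\varphi\in\mathcal K$. Let $J_c=\{t:tv_1(c)\in T_1\}$. Then $J_c\subset J$ and $|J\setminus J_c|=o(1)$. Lemma~\ref{lem:rays} with $k=1$ reads
\begin{equation}\label{eq:zero}
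\av(0,\varphi)=b_0+\frac12\inf_{c\in C}\int_{J_c}\varphi(tv_1(c))\,m(t)\,dt+o(1).
\end{equation}
By Proposition~\ref{prop:code}, there is a positive $\delta=o(1)$ such that
\[
\big|u(tv_1(c))-U^{\one_A(c,t)}(t)\big|<\delta\qquad\text{for }c\in C,\ t\in J_c .
\]

In case (a), we have $\varphi(tv_1(c))>U^0(t)-\delta$ on $J_c$. The set of $t\in J_c$ for which $\varphi(tv_1(c))>U^1(t)-\delta$ is measurable and contains $A_c\cap J_c$. It therefore contains almost all of $(A_c)^*\cap J_c$, and~\eqref{eq:zero} gives (a). Case (b) is symmetric.

In case (c), the set
\[
\{(c,t)\in C\times J:\ t\notin J_c\ \text{ or }\ \varphi(tv_1(c))<U^0(t)+\delta\}
\]
is analytic and contains the complement of $A$. So it contains a full section $\{c\}\times J$, and we use this $c$ in~\eqref{eq:zero}.
\end{proof}

\section{Proofs of the main results}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:level}\textup{(a)}]
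Take a nonmeasurable $\Sig n$ set $E\subset J$, and apply Section~\ref{se:smooth} to $A=C\times E$, with $K=n+3$. For any of the three spaces $\X$, the functions $u^\pm$ of Lemma~\ref{lem:comp} are $\X_B$-viscosity solutions with $u^\pm=\T^\pm u^\pm$. By Lemma~\ref{lem:origin}(a) and (b),
\[
u^+(0)-u^-(0)\ge\mathcal V(E^*)-\mathcal V(E_*)+o(1).
\]
Since $|E^*\setminus E_*|>0$, the right-hand side is positive for small $\vartheta$. Thus $u^+\ne u^-$ for each $\X$. By Lemma~\ref{lem:comp}(c) with $\X=\X_R$, there is no classical solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:PM} shows that (a) implies (b). Statement (b) clearly implies (c) and (e), and it implies (d) by Lemma~\ref{lem:comp}(c). If (a) fails, then Theorem~\ref{thm:level} shows that (c), (d) and (e) all fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
\emph{Step 1: the set $A$.} We use a classical diagonal argument. Let $\mathcal U\subset C\times(C\times J)$ be an analytic set whose sections $\mathcal U_c$ run over all the analytic subsets of $C\times J$~\cite[26.1]{Kec}. The set
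\[
R=\{(c,t):(c,t)\notin\mathcal U_c\}
\]
is coanalytic. By the Novikov--Kond\^o uniformization theorem~\cite[36.14]{Kec}, it has a coanalytic subset $P$ that contains exactly one point of each nonempty section $R_c$.

Let $B\supset P$ be analytic, say $B=\mathcal U_c$. If $R_c$ were nonempty, some point $(c,t)\in P$ would lie outside $B$. So $R_c$ is empty, which means that $\{c\}\times J\subset B$.

The set $A=(C\times J)\setminus P$ is analytic. It satisfies the hypothesis of Lemma~\ref{lem:origin}(c), and each section $A_c$ is $J$ minus at most one point. We apply Section~\ref{se:smooth} to $A$ with $K=4$, which requires $N\ge9$.

\emph{Step 2: proof of \textup{(a)} and \textup{(b)}.} Take $\X=\X_B$. By Lemma~\ref{lem:origin}(a) and (c),
\[
u^+(0)\ge\mathcal V(J)+o(1),\qquad u^-(0)\le\mathcal V(\emptyset)+o(1).
\]
For small $\vartheta$ this proves (b). Part (a) then follows from Lemma~\ref{lem:comp}(c).

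\emph{Step 3: proof of \textup{(c)}.} Fix a strategy $S_{\rm I}$. Player II then faces a Borel Markov decision problem whose states are the histories $\mathbf h=(x_0,\dots,x_j)$. After adding a constant to $g$, its costs are nonnegative. We use the following facts about its optimal value $W$, from~\cite[Corollary 9.4.1 and Propositions 9.8 and 9.19]{BS}.
\begin{itemize}
\item The sets $\{W<q\}$ are analytic.
\item If $\mathbf h$ ends at $x\notin\Omega$, then $W(\mathbf h)=g(x)$. If it ends at $x\in\Omega$, then
\[
W(\mathbf h)=\tfrac12I\big(x,S_{\rm I}(\mathbf h),W(\mathbf h,\cdot)\big)+\tfrac12\inf_yI\big(x,y,W(\mathbf h,\cdot)\big).
\]
\item There are universally measurable nonrandomized strategies that are optimal up to any prescribed error.
\end{itemize}
For a fixed starting point, a universally measurable strategy can be replaced, turn by turn, by a Borel one that agrees with it almost surely. Hence $W(0)=\inf_{S_{\rm II}}\mathbb E^0[g(x_\tau)]$.

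Let $v(x)$ be the supremum of $W(\mathbf h)$ over the histories that end at $x$. The function $W(\mathbf h,\cdot)$ is universally measurable and lies below $v$. So, if $\mathbf h$ ends at $x\in\Omega$,
\[
W(\mathbf h)\le\av(x,W(\mathbf h,\cdot))\le\T_*v(x).
\]
Thus $v\le\T_*v$, and Lemma~\ref{lem:comp}(a) gives $v\le u_*$. Now apply Lemma~\ref{lem:origin}(c) to $u=u_*$ and $\varphi=W(0,\cdot)$. We get $W(0)\le\av(0,\varphi)\le\mathcal V(\emptyset)+o(1)$, uniformly in $S_{\rm I}$. Therefore
\[
V_{\rm I}(0)\le\mathcal V(\emptyset)+o(1).
\]

Next fix $S_{\rm II}$, and let $W'$ be the optimal value for Player I. The symmetric argument shows that $\varphi=W'(0,\cdot)$ is universally measurable, that $\varphi\ge u^*$, and that $W'(0)\ge\av(0,\varphi)$. By Lemma~\ref{lem:origin}(a),
\[
V_{\rm II}(0)\ge\mathcal V(J)+o(1).
\]
Since $\mathcal V(\emptyset)<\mathcal V(J)$, this proves (c) for small $\vartheta$.
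\end{proof}

\section{Scope of the results}\label{se:ext}

\subsection{The hypotheses of Theorem~\ref{thm:pos}}
A real-analytic boundary cannot be replaced by a $C^\infty$ one, by Theorem~\ref{thm:zfc}. Nor can one prove in ZFC that a classical solution exists for Borel data, even in a ball, by Theorem~\ref{thm:level}(b).

\subsection{Suprema over closed balls}
The other example that motivates~\cite{dTRR} combines a volume average with a supremum over closed balls, and its difficulty is milder. For an arbitrary set $E$, the set $E+\overline B_r$ differs from the open set $E+B_r$ by a subset of $\{\operatorname{dist}(\cdot,E)=r\}$. This level set has no points of density one, so it is null. Hence the supremum over closed balls of \emph{any} bounded function is Lebesgue measurable, which is all that a volume average requires. The obstruction found here relies on integration over lower-dimensional sets.

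\subsection{What is not proved}
Our construction uses two dimensions for each quantifier. We do not know whether Theorem~\ref{thm:zfc} holds for $2\le N\le8$, or whether the equivalence of Theorem~\ref{thm:main} holds in a single dimension. The smooth domains that we construct depend on $\eps$ through a dilation, in contrast with Theorem~\ref{thm:level}(b). We do not know whether one smooth problem can fail to be solvable for all small $\eps$.

\begin{thebibliography}{99}

\bibitem{AHP} \'A. Arroyo, J. Heino and M. Parviainen, Tug-of-war games with varying probabilities and the normalized $p(x)$-Laplacian, \emph{Commun. Pure Appl. Anal.} 16 (2017), 915--944.

\bibitem{BS} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}, Academic Press, 1978.

\bibitem{BCF} C. Bjorland, L. Caffarelli and A. Figalli, Nonlocal tug-of-war and the infinity fractional Laplacian, \emph{Comm. Pure Appl. Math.} 65 (2012), 337--380.

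\bibitem{Bla} D. Blackwell, A Borel set not containing a graph, \emph{Ann. Math. Statist.} 39 (1968), 1345--1347.

\bibitem{dTEJV} F. del Teso, J. Endal, E. R. Jakobsen and J. L. V\'azquez, Evolution driven by the infinity fractional Laplacian, arXiv:2210.06414.

\bibitem{dTEL} F. del Teso, J. Endal and M. Lewicka, On asymptotic expansions for the fractional infinity Laplacian, arXiv:2007.15765.

\bibitem{dTRR} F. del Teso, J. D. Rossi and J. Ruiz-Cases, A viscosity framework for dynamic programming principles and applications, arXiv:2602.09946.

\bibitem{Har} H. Hartikainen, A dynamic programming principle with continuous solutions related to the $p$-Laplacian, $1<p<\infty$, \emph{Differential Integral Equations} 29 (2016), 583--600.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

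\bibitem{LS} Q. Liu and A. Schikorra, General existence of solutions to dynamic programming equations, \emph{Commun. Pure Appl. Anal.} 14 (2015), 167--184.

\bibitem{LPS} H. Luiro, M. Parviainen and E. Saksman, On the existence and uniqueness of $p$-harmonious functions, \emph{Differential Integral Equations} 27 (2014), 201--216.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, Tug-of-war and the infinity Laplacian, \emph{J. Amer. Math. Soc.} 22 (2009), 167--210.

\bibitem{PS} K. Prikry and W. D. Sudderth, Measurability of the value of a parametrized game, \emph{Internat. J. Game Theory} 45 (2016), 675--683.

\bibitem{She} S. Shelah, Can you take Solovay's inaccessible away?, \emph{Israel J. Math.} 48 (1984), 1--47.

\bibitem{Sol} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\end{thebibliography}

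\end{document}
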